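\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\subjclass[2020]{Primary 42C10; Secondary 42B08}
\keywords{Multiple Walsh--Fourier series, spherical partial sums, everywhere divergence, generalized localization, de la Vall\'ee Poussin means}

\begin{document}
\title[Spherical Walsh--Fourier sums]{Everywhere Divergence of Spherical Walsh--Fourier Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Carleson's theorem fails for spherical partial sums of multiple
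Walsh--Fourier series. In every dimension $d\ge2$ there is a continuous
function, supported in a prescribed cube, whose spherical sums of radius $R$
are not $O((\log R)^{\beta})$ at any point, for any $\beta<1/5$. We also
determine the windows for which the spherical de la Vall\'ee Poussin means of
every square integrable function converge almost everywhere, and we prove
everywhere divergence for the dilates of certain fixed triangles.
\end{abstract}

\maketitle

\section{Introduction}

By Carleson's solution of Luzin's problem \cite{Carleson}, the trigonometric
Fourier series of a square integrable function converges almost everywhere. In
several variables the problem depends on the regions over which the series is
summed. Fefferman \cite{Fefferman} proved almost everywhere convergence in
$L^p$, $p>1$, for the dilates of a fixed polygon. Karagulyan \cite{Karagulyan}
obtained divergence for triangles of varying shape and for eccentric discs.
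For concentric balls Luzin's problem is, to our knowledge, still open. Ashurov
\cite{Ashurov} proved the weaker principle of generalized localization: the
spherical sums of $f\in L^2$ tend to zero almost everywhere outside the
support of $f$.

For the Walsh--Paley system in one variable, almost everywhere convergence in
$L^2$ is due to Billard \cite{Billard}. In two variables, Getsadze
\cite{Getsadze} found a continuous function whose rectangular sums diverge
almost everywhere. Karagulyan and Muradyan \cite{KM} found a bounded function
whose sums diverge almost everywhere along a specially chosen increasing
sequence of triangles. In these examples the shape of the region varies. For
the dilates of a single region, the closest earlier result is that of Harris
\cite{Harris}; see also \cite{Gat}. If the boundary of the region is piecewise
$C^1$ and not everywhere parallel to the axes, then for each $1\le p<2$ the
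sums of some $f\in L^p$ diverge almost everywhere. This includes the disc, but
it leaves open the range $p\ge2$, and with it Luzin's problem for spherical
Walsh sums. We solve this problem in the negative.

Let $d\ge2$, and let $w_k(x):=w_{k_1}(x_1)\cdots w_{k_d}(x_d)$,
$k\in\mathbb N_0^d$, be the Walsh--Paley system on $[0,1)^d$. With $|k|$ the
Euclidean norm and $\widehat f(k):=\int fw_k$, the spherical partial sums are
\begin{equation*}
S_R(f;x):=\sum_{|k|\le R}\widehat f(k)w_k(x),\qquad R\ge0.
\end{equation*}
For a dyadic cube $I\subset[0,1)^d$, let $C_0(I)$ be the Banach space of real
continuous functions on $[0,1]^d$ that vanish outside the interior of $I$.
Continuity is always meant in the ordinary sense.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $I\subset[0,1)^d$ be a dyadic cube, and let
$\omega:[0,\infty)\to[1,\infty)$ satisfy
\begin{equation}\label{eq:omega}
\omega(R)=o\biggl(\Bigl(\frac{\log R}{\log\log R}\Bigr)^{1/5}\biggr)
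\qquad(R\to\infty).
\end{equation}
Then there is $f\in C_0(I)$ such that
\begin{equation*}
\limsup_{R\to\infty}\frac{|S_R(f;x)|}{\omega(R)}=\infty
\qquad\text{for every }x\in[0,1)^d.
\end{equation*}
\end{theorem}

Thus almost everywhere convergence and generalized localization both fail in
every $L^p$, $1\le p\le\infty$.

The next theorem says how much averaging restores convergence. Given a
nondecreasing sequence of integers with $1\le\lambda_n\le n$, put
\begin{equation*}
V_n^{(\lambda)}(f;x):=\frac1{\lambda_n+1}\sum_{\nu=n-\lambda_n}^{n}S_\nu(f;x).
\end{equation*}

\begin{theorem}\label{thm:vp}
Let $d\ge2$.
\begin{itemize}
\item[(a)] If $\sup_n n/\lambda_n<\infty$, then $V_n^{(\lambda)}(f)\to f$
almost everywhere for all $f\in L^2([0,1)^d)$.
\item[(b)] If $\sup_n n/\lambda_n=\infty$, then there is a continuous $f$ whose
means $V_n^{(\lambda)}(f;x)$ are unbounded at every $x\in[0,1)^d$.
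\end{itemize}
\end{theorem}

Other regions can be treated as well. By a \emph{gauge} we mean a continuous
function $\Phi$ on $[0,\infty)^d$ that is homogeneous of degree one and
positive away from the origin. Let $S_R^\Phi(f)$ be the partial sum over
$\{k:\Phi(k)\le R\}$.

\begin{theorem}\label{thm:gauge}
There is a dense $G_\delta$ set $\mathcal A\subset(0,\infty)$ with the
following property. Suppose that a gauge $\Phi$ is differentiable at some
$\xi\in(0,\infty)^d$, that $\partial_2\Phi(\xi)>0$, and that
$\partial_1\Phi(\xi)/\partial_2\Phi(\xi)\in\mathcal A$. Then there is a
continuous $f$ whose sums $S_R^\Phi(f;x)$ are unbounded at every
$x\in[0,1)^d$.
\end{theorem}

This applies to all $\ell^q$ balls with $0<q<\infty$, $q\ne1$. It also applies
to the triangles $\alpha k_1+k_2\le R$ with $\alpha\in\mathcal A$, so the Walsh
version of Fefferman's theorem is false even for continuous functions.

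Our starting point is a device in Goginava's paper \cite{Goginava} on de la
Vall\'ee Poussin means in one variable. In his block polynomial, one group of
binary digits is written twice in each frequency. This operation is linear for
dyadic addition, so the size of the polynomial remains under control. At the
same time it changes which terms a partial sum collects. We write many copies
of each group of digits and distribute them between two coordinates. The
copies cancel in a linear form $\alpha k_1+k_2$, and what survives puts the
frequencies in an order of our choice. We apply this to an explicit bounded
polynomial whose partial sums, in a suitable order, are large at every point.

\begin{remark}
The Rademacher--Menshov theorem and Kronecker's lemma give
$S_R(f;x)=o(\log R)$ almost everywhere for $f\in L^2$. So the extremal growth
lies between two powers of $\log R$. We do not claim that $1/5$ is the best
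exponent. The existence of some divergent rearrangement of the Walsh system is
classical, by work of Ul'yanov and Olevskii (see \cite{KS}), whereas here the
order is imposed by the geometry. Theorem~\ref{thm:vp}(a) follows from a
standard strong summability argument and is included to show that (b) is sharp.
\end{remark}

\section{Preliminaries and the block polynomials}

If $k=\sum_jk^{(j)}2^j$ and $x=\sum_jx^{(j)}2^{-j-1}$ are binary expansions
(terminating, for dyadic rational $x$), then
$w_k(x)=(-1)^{\sum_jk^{(j)}x^{(j)}}$. In particular $w_kw_{k'}=w_{k+k'}$ when
$k$ and $k'$ have no nonzero digit in common.

Let $X:=\mathbb F_2^r$. We expand a function $P$ on $X^m$ as
\begin{equation*}
P(u)=\sum_{a\in X^m}\widehat P(a)(-1)^{a\cdot u}.
\end{equation*}
Given $\varphi:X\to\{0,\dots,2^r-1\}$, the \emph{label} of
$a=(a_1,\dots,a_m)\in X^m$ is
\begin{equation*}
\ell(a):=(\varphi(a_1),\dots,\varphi(a_m)).
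\end{equation*}
Labels are ordered lexicographically. A set $J\subset X^m$ is \emph{initial}
if $a'\in J$ and $\ell(a)\le\ell(a')$ imply $a\in J$.

We first construct a bounded function with large sums over initial sets. We
use the standard duality between the lines of a finite plane and their
annihilators, familiar from Dillon's bent functions \cite{Dillon}.

\begin{proposition}\label{prop:block}
Let $K\ge2$ be a power of two, and let $2^r=4K^2$ and $m=K$. There are
$\varphi:X\to\{0,\dots,2^r-1\}$ and a real function $P$ on $X^m$ with the
following properties.
\begin{itemize}
\item[(i)] $|P(u)|\le4$ for all $u\in X^m$.
\item[(ii)] For every $u\in X^m$ there is an initial set $J$ such that
\begin{equation*}
\Bigl|\sum_{a\in J}\widehat P(a)(-1)^{a\cdot u}\Bigr|\ge\frac K{64}.
\end{equation*}
\end{itemize}
\end{proposition}

\begin{proof}
Identify the additive group $H:=\mathbb F_2^{r-2}$ with the plane over the
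field of $K$ elements, and let $L_0,\dots,L_K$ be the lines through the origin.
They are subgroups of order $K$, and the sets $L_t\setminus\{0\}$ partition
$H\setminus\{0\}$. Their annihilators $L_t^\perp$ also have order $K$. Since
$L_t+L_{t'}=H$ for $t\ne t'$, the sets $L_t^\perp\setminus\{0\}$ are disjoint,
so by counting they too partition $H\setminus\{0\}$. Put
\begin{equation}\label{eq:psi}
\psi_t(v):=\mathbf 1_{L_t}(v)-\frac1K
=\frac1K\sum_{b\in L_t^\perp\setminus\{0\}}(-1)^{b\cdot v}.
\end{equation}
Let $\zeta:=e^{2\pi\mathrm i/(K+1)}$ and $h:=\sum_{t=0}^K\zeta^t\psi_t$. Since
$\sum_t\zeta^t=0$, we have $h(0)=0$ and $h=\zeta^t$ on $L_t\setminus\{0\}$.
For $v\in H^K$ define
\begin{equation*}
F(v):=\prod_{l=1}^Kh(v_l)=\sum_{\mathbf t\in\{0,\dots,K\}^K}F_{\mathbf t}(v),
\qquad
F_{\mathbf t}(v):=\prod_{l=1}^K\zeta^{t_l}\psi_{t_l}(v_l).
\end{equation*}
Then $|F|\le1$.

For $s\in\{0,K/2\}$, let $\prec_s$ be the order that lists $\{0,\dots,K\}$
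cyclically, starting from $s$. Extend it lexicographically to
$\{0,\dots,K\}^K$. We claim that for each $v\in H^K$ there are such an $s$ and
an interval $\mathcal J$ of the order $\prec_s$ with
\begin{equation}\label{eq:claim}
\Bigl|\sum_{\mathbf t\in\mathcal J}F_{\mathbf t}(v)\Bigr|\ge\frac K{16}.
\end{equation}
Write $\rho:=1-1/K$ and $G:=\sum_{t=0}^{K/2-1}\zeta^t$. Then
\begin{equation}\label{eq:G}
\frac14\le\rho^K\le\frac12,\qquad
|G|=\frac{\sin\frac{\pi K}{2(K+1)}}{\sin\frac{\pi}{K+1}}
\ge\frac{\sqrt3}{2}\cdot\frac{K+1}{\pi}\ge\frac K4.
\end{equation}
Choose $\tau=(\tau_1,\dots,\tau_K)$ with $v_l\in L_{\tau_l}$ for every $l$, so
that $\psi_{\tau_l}(v_l)=\rho$.

Suppose first that no $v_l$ is zero. Then $h(v_l)=\zeta^{\tau_l}$, and
$\psi_t(v_l)=-1/K$ for $t\ne\tau_l$. In
\begin{equation*}
\Sigma_s:=\sum_{\mathbf t\prec_s\tau}F_{\mathbf t}(v)
\end{equation*}
group the terms by the first index $l$ at which $\mathbf t$ differs from
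$\tau$. Since
$\sum_{t\prec_s\tau_l}\zeta^t=(\zeta^{\tau_l}-\zeta^s)/(\zeta-1)$, we get
\begin{align*}
\Sigma_s
&=\sum_{l=1}^K\Bigl(\prod_{j<l}\rho\zeta^{\tau_j}\Bigr)
\frac{\zeta^s-\zeta^{\tau_l}}{K(\zeta-1)}
\Bigl(\prod_{j>l}\zeta^{\tau_j}\Bigr)\\
&=F(v)\sum_{l=1}^K\rho^{l-1}\frac{\zeta^{s-\tau_l}-1}{K(\zeta-1)}.
\end{align*}
It follows that
\begin{equation*}
\Sigma_{K/2}-\zeta^{K/2}\Sigma_0
=F(v)\,\frac{\zeta^{K/2}-1}{\zeta-1}\cdot\frac1K\sum_{l=1}^K\rho^{l-1}
=F(v)\,G\,(1-\rho^K).
\end{equation*}
Here $|F(v)|=1$, so by \eqref{eq:G} the right side has modulus at least $K/8$.
Hence one of $\Sigma_0$ and $\Sigma_{K/2}$ gives \eqref{eq:claim}.

Otherwise, let $l$ be the last index with $v_l=0$. The set
\begin{equation*}
\mathcal J:=\{\mathbf t:\ t_j=\tau_j\text{ for }j<l,\quad 0\le t_l<K/2\}
\end{equation*}
is an interval for $\prec_0$. We have $\psi_t(0)=\rho$ for all $t$, and
$|h(v_j)|=1$ for $j>l$. So the sum over $\mathcal J$ has modulus
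$\rho^l|G|\ge K/16$. The claim is proved.

It remains to combine the two orders, and the real and imaginary parts, in one
function. Write $X=\mathbb F_2^2\times H$ and $u_l=(z_l,v_l)$, and let
$e=(e',e'')$ range over $\{0,1\}^2$. Define
\begin{equation*}
P:=\sum_{e,\mathbf t}P_{e,\mathbf t},\qquad
P_{e,\mathbf t}(u):=(-1)^{e\cdot(z_1+\dots+z_K)}
\operatorname{Re}\bigl(\mathrm i^{e''}F_{\mathbf t}(v)\bigr).
\end{equation*}
Summing first over $\mathbf t$ and using $|F|\le1$ gives (i). For
$b\in L_t^\perp\setminus\{0\}$ set
\begin{equation*}
\varphi(e,b):=(2e'+e'')(K+1)+\bigl((t-e'K/2)\bmod(K+1)\bigr),
\end{equation*}
and set $\varphi(e,0):=0$. These values are less than $4(K+1)\le2^r$.

By \eqref{eq:psi}, the frequencies of $P_{e,\mathbf t}$ have the form
$a_l=(e,b_l)$ with $b_l\in L_{t_l}^\perp\setminus\{0\}$, so they all have the
same label. Different pairs $(e,\mathbf t)$ give different labels, and these
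are ordered first by $2e'+e''$ and then by $\prec_{e'K/2}$. Either the real or
the imaginary part of the sum in \eqref{eq:claim} has modulus at least $K/32$.
Hence the terms of $P(u)$ with labels in some interval add up to a number of
modulus at least $K/32$. This number is a difference of two sums over initial
sets, which gives (ii).
\end{proof}

We now realize the order of the labels by a linear form on $\mathbb N_0^2$.
Call a map $X^m\to\mathbb N_0$ \emph{affine} if each of its binary digits is an
affine function over $\mathbb F_2$. Besides the repetition of digits from
\cite{Goginava}, the proof uses the fact that a single multiplication can
gather scattered groups of digits. This trick is well known in computer
science; see \cite{FW}.

\begin{proposition}\label{prop:digits}
Let $r,m\in\mathbb N$, $g\in\mathbb N_0$ and
$\varphi:X\to\{0,\dots,2^r-1\}$, and let $\alpha_0>0$ be a dyadic rational.
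There exist an integer $n$, a power of two $D$, and
$\alpha\in2^{-n}\mathbb Z$, with
\begin{equation*}
m\le n\le C(\alpha_0,g)\,mr4^r,\qquad 2^{g+2}\le D\le2^n,\qquad
0<\alpha-\alpha_0<1/D,
\end{equation*}
and affine maps $\mu_1,\mu_2:X^m\to[0,2^n)\cap D\mathbb Z$, such that
$\Lambda:=\alpha\mu_1+\mu_2$ has the following properties.
\begin{itemize}
\item[(i)] $\Lambda(a')-\Lambda(a)\ge1/D$ whenever $\ell(a)<\ell(a')$.
\item[(ii)] $|\Lambda(a')-\Lambda(a)|\le1/2$ for all $a,a'\in X^m$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $W:=2^r$, and let $q$ be the least power of two with
$q\alpha_0\in\mathbb N$ and $q\ge1$. By Fourier inversion on $X$, the function
$W\varphi$ is a linear combination of the $W$ characters, with integer
coefficients of modulus less than $W^2$. A character, or its negative, equals
$2\beta-1$ for an affine function $\beta:X\to\{0,1\}$. Therefore
\begin{equation}\label{eq:bits}
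\sum_{i=1}^Wc_i\beta_i(b)=qW\varphi(b)+\mathrm{const}\qquad(b\in X),
\end{equation}
with affine $\beta_i:X\to\{0,1\}$ and integers $0\le c_i<2qW^2$ divisible by
$q$.

Let $B$ be the least power of two with $B\ge2q(1+\alpha_0)W^2$. Define
\begin{equation*}
y_i(a):=\sum_{l=1}^mc_i\beta_i(a_l)B^{m-l},\qquad
Y:=\sum_{i=1}^Wy_i,\qquad D:=2^{g+2}WB^m.
\end{equation*}
Both $c_i$ and $\alpha_0c_i$ are integers in $[0,B)$. So no carries occur, and
$y_i$ and $\alpha_0y_i$ are affine maps with values in $[0,B^m)$. In particular
$0\le Y<D/4$. By \eqref{eq:bits},
\begin{equation*}
Y(a)=qW\sum_{l=1}^m\varphi(a_l)B^{m-l}+\mathrm{const}.
\end{equation*}
Since $0\le\varphi<B$ and $qW\ge2$, this yields
\begin{equation}\label{eq:Y}
Y(a')-Y(a)\ge2\qquad\text{if }\ell(a)<\ell(a').
\end{equation}

Choose integers $0=s_0<s_1<\dots<s_W\le8W^2$ whose differences $s_i-s_j$,
$j<i$, are all distinct. Following Erd\H os and Tur\'an \cite{ET}, one may take
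$s_i=2pi+(i^2\bmod p)$ for a prime $p\in(W,2W]$. Define $n$ by
$2^n:=D^{2s_W}$, and put
\begin{equation*}
\alpha:=\alpha_0+\sum_{j=1}^WD^{-2s_j},\qquad
\mu_1:=\sum_{i=1}^Wy_iD^{2s_i-1},
\end{equation*}
\begin{equation*}
U:=\sum_{i=1}^W\alpha_0y_iD^{2s_i-1}
+\sum_{1\le j<i\le W}y_iD^{2(s_i-s_j)-1},\qquad
\mu_2:=2^n-D-U.
\end{equation*}
We have $n=2s_W(g+2+r+m\log_2B)$, $q\le D$, and
$0<\alpha-\alpha_0\le2D^{-2}$. This gives the assertions about $n$, $D$ and
$\alpha$.

The exponents of $D$ in $U$ are the numbers $2(s_i-s_j)-1$ with
$0\le j<i\le W$. They are distinct and lie in $[1,2s_W-1]$. Their coefficients
are affine maps with values in $[0,D)$. Hence $U$ is affine, with values in
$[0,2^n)\cap D\mathbb Z$, and the same reasoning applies to $\mu_1$. The number
$\mu_2$ is obtained from $U$ by flipping the binary digits in positions
$\log_2D,\dots,n-1$. So $\mu_2$ also has these properties.

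When $\alpha\mu_1$ is multiplied out, the terms with a positive power of $D$
add up to $U$. Consequently
\begin{equation*}
\Lambda=2^n-D+\frac YD+\theta,\qquad
\theta:=\sum_{1\le i<j\le W}y_iD^{-2(s_j-s_i)-1}.
\end{equation*}
Here $0\le\theta\le2D^{-3}Y\le D^{-2}$. Now (i) follows from \eqref{eq:Y}, and
(ii) follows from $0\le Y<D/4$.
\end{proof}

From now on, Proposition~\ref{prop:digits} is applied with the $r$, $m$ and
$\varphi$ of Proposition~\ref{prop:block}, and we write
$\mu:=(\mu_1,\mu_2,0,\dots,0)$. Then
\begin{equation}\label{eq:n}
K\le n\le C(\alpha_0,g)K^5\log K.
\end{equation}

\begin{corollary}\label{cor:Q}
For $c\in2^n\mathbb N_0^d$, the real Walsh polynomial
\begin{equation*}
Q_c:=\frac14\sum_{a\in X^m}\widehat P(a)\,w_{c+\mu(a)}
\end{equation*}
satisfies $|Q_c|\le1$. Suppose in addition that $\Phi$ is a gauge with
\begin{equation}\label{eq:order}
\Phi(c+\mu(a))<\Phi(c+\mu(a'))\qquad\text{whenever }\ell(a)<\ell(a').
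\end{equation}
Then for every $x\in[0,1)^d$ there is $R\in\{\Phi(c+\mu(a)):a\in X^m\}$ such
that
\begin{equation*}
|S_R^\Phi(Q_c;x)|\ge\frac K{256}.
\end{equation*}
\end{corollary}

\begin{proof}
Fix $x$. Every coordinate of $c+\mu$ is affine. So there are a sign
$\varepsilon$ and a point $u\in X^m$, both depending on $x$, such that
\begin{equation*}
w_{c+\mu(a)}(x)=\varepsilon(-1)^{a\cdot u}\qquad(a\in X^m).
\end{equation*}
Thus $|Q_c(x)|=|P(u)|/4\le1$. Let $J$ be the initial set given by
Proposition~\ref{prop:block}(ii) for this $u$, and put
$R:=\max_{a\in J}\Phi(c+\mu(a))$. By \eqref{eq:order}, we have
$\Phi(c+\mu(a))\le R$ exactly when $a\in J$. Hence
\begin{equation*}
S_R^\Phi(Q_c;x)=\frac\varepsilon4\sum_{a\in J}\widehat P(a)(-1)^{a\cdot u},
\end{equation*}
and the bound follows.
\end{proof}

The passage from polynomials to one continuous function is a routine category
argument.

\begin{lemma}\label{lem:baire}
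Let $I$ be a dyadic cube. Let $\mathcal T$ be a family of operators
$Tf=\sum_k\sigma_T(k)\widehat f(k)w_k$, where each
$\sigma_T:\mathbb N_0^d\to[0,1]$ has finite support. Suppose that for every
$A>0$ there is a real Walsh polynomial $Q$ with $|Q|\le\mathbf 1_I$ and
\begin{equation*}
\sup_{T\in\mathcal T}|TQ(x)|>A\qquad\text{for all }x\in[0,1)^d.
\end{equation*}
Then some $f\in C_0(I)$ satisfies $\sup_{T\in\mathcal T}|Tf(x)|=\infty$ for all
$x\in[0,1)^d$.
\end{lemma}

\begin{proof}
For $A\in\mathbb N$, let $\mathcal U_A$ be the set of $f\in C_0(I)$ such that
\begin{equation*}
\min_x\max_{T\in\mathcal F}|Tf(x)|>A
\end{equation*}
for some finite $\mathcal F\subset\mathcal T$. The minimum exists because each
$Tf$ is a Walsh polynomial. Each $T$ is bounded from $L^1$ to the supremum
norm, so $\mathcal U_A$ is open. By Baire's theorem it suffices to prove that
$\mathcal U_A$ is dense.

A Lipschitz function $\phi$ of one variable differs by $O(2^{-j})$ from its
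averages over dyadic intervals of length $2^{-j}$. By the Cauchy--Schwarz and
Bessel inequalities,
\begin{equation*}
\sum_{2^j\le k<2^{j+1}}|\widehat\phi(k)|=O(2^{-j/2}).
\end{equation*}
Finite sums of tensor products of Lipschitz functions, each vanishing outside
the interior of the corresponding side of $I$, are dense in $C_0(I)$. So the
functions $f_0\in C_0(I)$ with $A_0:=\sum_k|\widehat f_0(k)|<\infty$ are dense.
For these, $|Tf_0|\le A_0$ for all $T\in\mathcal T$.

Given such an $f_0$ and $\delta>0$, take $Q$ from the hypothesis for the level
$(A+A_0+1)/\delta$. All the functions $TQ$ are constant on the cubes of one
finite partition. Hence there is a finite $\mathcal F$ with
$\delta\max_{T\in\mathcal F}|TQ|>A+A_0+1$ everywhere. Choose
$\widetilde Q\in C_0(I)$ with $|\widetilde Q|\le1$, so close to $Q$ in $L^1$
that $\delta|T(Q-\widetilde Q)|\le1$ for $T\in\mathcal F$. Then
$f_0+\delta\widetilde Q$ belongs to $\mathcal U_A$ and is within $\delta$ of
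$f_0$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ have side $2^{-g}$, and let $K$ be a large power of two. Apply
Propositions~\ref{prop:block} and~\ref{prop:digits} with this $g$ and with
$\alpha_0=1$, so that $1<\alpha<2$. Put
\begin{equation*}
\gamma:=(\alpha,1,\dots,1),\qquad M:=d\,2^{3n},\qquad c:=M\gamma.
\end{equation*}
Then $c\in2^n\mathbb N_0^d$, because $\alpha\in2^{-n}\mathbb Z$. Set
$Q:=\mathbf 1_IQ_c$, so that $|Q|\le\mathbf 1_I$.

The indicator of $I$ has the expansion
\begin{equation*}
\mathbf 1_I=|I|\sum_{k\in\{0,\dots,2^g-1\}^d}\varepsilon_kw_k,
\qquad\varepsilon_k=\pm1,\quad\varepsilon_0=1.
\end{equation*}
The coordinates of $c+\mu(a)$ are divisible by $2^g$, and therefore
\begin{equation}\label{eq:Q}
Q=\frac{|I|}4\sum_{a,k}\varepsilon_k\widehat P(a)\,w_{c+\mu(a)+k}.
\end{equation}
The lengths of these frequencies satisfy
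\begin{equation}\label{eq:length}
\frac{|c+\mu(a)+k|^2-|c|^2}{2M}
=\Lambda(a)+\gamma\cdot k+\frac{|\mu(a)+k|^2}{2M}.
\end{equation}
Since $\mu(a)+k\in[0,2^n)^d$, the last term is nonnegative and less than
$2^{-n-1}\le1/(2D)$.

Taking $k=0$ in \eqref{eq:length} and using Proposition~\ref{prop:digits}(i),
we see that the Euclidean norm satisfies \eqref{eq:order}. If $k\ne0$, then
$\gamma\cdot k\ge1$. So by Proposition~\ref{prop:digits}(ii), each frequency in
\eqref{eq:Q} with $k\ne0$ is longer than all those with $k=0$. Consequently
\begin{equation*}
S_R(Q;x)=|I|\,S_R(Q_c;x)\qquad\text{for all }x
\text{ and all }R\le\max_a|c+\mu(a)|.
\end{equation*}
Corollary~\ref{cor:Q} now gives, for each $x\in[0,1)^d$, a radius $R=R(x)$ with
\begin{equation}\label{eq:large}
|S_R(Q;x)|\ge\frac{|I|K}{256},\qquad M\le R\le3\sqrt d\,M.
\end{equation}

By \eqref{eq:n}, such radii satisfy $K\le\log R\le CK^5\log K$, where $C$
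depends only on $d$ and $I$. Hence $\log R/\log\log R=O(K^5)$. By
\eqref{eq:omega}, $\omega(R(x))=o(K)$ as $K\to\infty$, uniformly in $x$. Thus
Lemma~\ref{lem:baire} applies to the family $\{S_R/\omega(R)\}_{R\ge0}$. It
gives $f\in C_0(I)$ with $\sup_R|S_R(f;x)|/\omega(R)=\infty$ for all $x$. A
bounded range of $R$ produces only finitely many different partial sums, and
$\omega\ge1$. So the upper limit is infinite as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vp}(a)]
Let $E_jf$ be the partial sum over $[0,2^j)^d$. It is the average of $f$ over
dyadic cubes of side $2^{-j}$, so $E_jf\to f$ almost everywhere. For
$2^j\le\nu<2^{j+1}$, the difference $S_\nu f-E_jf$ involves only frequencies
with $2^j\le|k|\le d2^j$. Parseval's identity gives
\begin{equation*}
\sum_{j\ge0}2^{-j}\sum_{2^j\le\nu<2^{j+1}}\|S_\nu f-E_jf\|_2^2
\le(1+\log_2d)\|f\|_2^2.
\end{equation*}
With the Cauchy--Schwarz inequality, this shows that
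\begin{equation*}
2^{-j}\sum_{2^j\le\nu<2^{j+1}}|S_\nu f-f|\longrightarrow0
\qquad\text{almost everywhere.}
\end{equation*}
Hence $\sum_{\nu=0}^n|S_\nu f-f|=o(n)$ almost everywhere. This sum dominates
$(\lambda_n+1)|V_n^{(\lambda)}(f)-f|$, and $n/\lambda_n$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vp}(b)]
As in \cite{Goginava}, we make the gaps in the spectrum wider than the window.
Let $I=[0,1)^d$ and $A>0$. By \eqref{eq:large} there is a real Walsh polynomial
$Q$ with $|Q|\le1$ and $\sup_R|S_R(Q;x)|>A$ for all $x$. Let $R_1<\dots<R_L$ be
the lengths of its frequencies, and put
\begin{equation*}
R_{L+1}:=R_L+1,\qquad\eta:=\min_{1\le j\le L}(R_{j+1}-R_j)\le1.
\end{equation*}
Choose $N$ with $N/\lambda_N\ge4R_{L+1}/\eta$. Then choose
$\kappa\in\mathbb N_0$ with $N/2<2^\kappa R_{L+1}\le N$. These choices give
\begin{equation*}
\lambda_N+1\le2\lambda_N<2^\kappa\eta.
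\end{equation*}
Consider the polynomial
\begin{equation*}
Q'(x):=Q(2^\kappa x\bmod1)=\sum_k\widehat Q(k)w_{2^\kappa k}(x).
\end{equation*}
For $1\le j\le L$, let $n_j$ be the largest integer less than
$2^\kappa R_{j+1}$. Since $n_j\le N$ and $\lambda$ is nondecreasing,
\begin{equation*}
n_j-\lambda_{n_j}\ge2^\kappa R_{j+1}-1-\lambda_N\ge2^\kappa R_j.
\end{equation*}
So all the partial sums averaged in $V_{n_j}^{(\lambda)}(Q')$ coincide, and
\begin{equation*}
V_{n_j}^{(\lambda)}(Q';x)=S_{R_j}(Q;2^\kappa x\bmod1).
\end{equation*}
Thus $|Q'|\le1$ and $\sup_n|V_n^{(\lambda)}(Q';x)|>A$ for all $x$. It remains
to apply Lemma~\ref{lem:baire} to the family $\{V_n^{(\lambda)}\}_{n\ge1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Fix a power of two $K\ge2$. Each choice of $\alpha_0$ and $g$ in
Proposition~\ref{prop:digits} gives numbers $\alpha,n,D$, and with them the
interval
\begin{equation}\label{eq:interval}
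\{\alpha'>0:\ |\alpha'-\alpha|<2^{-n}/(2D)\}.
\end{equation}
Let $\mathcal O_K$ be the union of these intervals. It is open, and it is dense
in $(0,\infty)$ because $|\alpha-\alpha_0|<2^{-g}$. Hence
$\mathcal A:=\bigcap_K\mathcal O_K$ is a dense $G_\delta$ set.

Suppose that $\alpha':=\partial_1\Phi(\xi)/\partial_2\Phi(\xi)\in\mathcal A$.
Given $K$, choose $\alpha_0$ and $g$ so that $\alpha'$ lies in
\eqref{eq:interval}, and put $\Lambda':=\alpha'\mu_1+\mu_2$. Since
$0\le\mu_1<2^n$, Proposition~\ref{prop:digits}(i) gives
\begin{equation*}
\Lambda'(a')-\Lambda'(a)\ge\frac1{2D}\qquad\text{if }\ell(a)<\ell(a').
\end{equation*}
By homogeneity and differentiability,
\begin{equation*}
\Phi(M\xi+y)=M\Phi(\xi)+\nabla\Phi(\xi)\cdot y+o(1)\qquad(M\to\infty),
\end{equation*}
uniformly for $y$ in bounded sets. Let $c\in2^n\mathbb N_0^d$ be obtained by
rounding each coordinate of $M\xi$ down to a multiple of $2^n$. Then, for fixed
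$K$ and $M\to\infty$,
\begin{equation*}
\Phi(c+\mu(a'))-\Phi(c+\mu(a))
=\partial_2\Phi(\xi)\bigl(\Lambda'(a')-\Lambda'(a)\bigr)+o(1).
\end{equation*}
So \eqref{eq:order} holds for large $M$. By Corollary~\ref{cor:Q}, we have
$|Q_c|\le1$ and $\sup_R|S_R^\Phi(Q_c;x)|\ge K/256$ for all $x$. Since $K$ is
arbitrary, Lemma~\ref{lem:baire} with $I=[0,1)^d$ completes the proof.
\end{proof}

The slopes in Proposition~\ref{prop:digits} have longer and longer binary
expansions as $K$ grows. Our argument therefore does not decide the case of a
fixed rational slope.

\begin{question}
Do the triangular sums $\sum_{k_1+k_2\le n}\widehat f(k)w_k$ converge almost
everywhere for every $f\in L^2([0,1)^2)$?
\end{question}

\end{document}
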